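\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\model}{\mathcal{M}}
\newcommand{\er}{\mathrm{e}}

\begin{document}

\title[Bateman--Horn statistics for random sets]
{A short proof of Bateman--Horn statistics for two random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bateman--Horn conjecture, random models of the primes, Brun's pure sieve}

\begin{abstract}
In 2026, Banks and Ford showed that two random models of the primes almost
surely obey the Bateman--Horn formula for all admissible tuples of polynomials,
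with error $O(x\exp\{-(\log x)^{1/3}\})$. We give one short argument that covers
both models and yields a slightly smaller error. Beyond the classical
estimates for primes and prime ideals, it needs only truncated
inclusion--exclusion and a single mean square bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Bateman--Horn conjecture predicts how often several polynomials take prime
values together. Call a tuple $(f_1,\dots,f_k)$ of distinct polynomials in
$\Z[X]$ \emph{admissible} if each $f_j$ is irreducible over $\Q$ with positive
leading coefficient, and if for every prime $p$ the number $\nu_p$ of roots of
$f_1\cdots f_k$ modulo $p$ is less than $p$. For such a tuple, put
\[
\fS=\prod_p\Big(1-\frac{\nu_p}{p}\Big)\Big(1-\frac1p\Big)^{-k},
\qquad
M(x)=\fS\int_{u_0}^x\frac{du}{\log f_1(u)\cdots\log f_k(u)}.
\]
The product, taken in order of increasing $p$, has a positive limit
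\cite{BH}. The constant $u_0$ is any point beyond which all the $f_j$ exceed
$2$, and its choice affects $M(x)$ only by $O(1)$.

\begin{conjecture}[Bateman and Horn \cite{BH}]
For an admissible tuple, the number of positive integers $n\le x$ such that
every $f_j(n)$ is prime is asymptotic to $M(x)$.
\end{conjecture}

This prediction is a natural test for a random model of the primes. Cram\'er's
model \cite{Cramer} ignores congruences and so misses the factor $\fS$.
Granville's refinement \cite{Granville} first removes the multiples of small
primes, and T\'afula \cite{Tafula} proved that a version of it passes the test
with relative error $O(1/\log\log x)$. Banks, Ford and Tao \cite{BFT} instead
delete a random residue class for each prime, which gives the right counts for
polynomials of the form $X+h$. Building on these two models, Banks and Ford
\cite{BF} introduced the sets $\model_1$ and $\model_2$ recalled in
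\S\ref{sec:models}, and treated all admissible tuples with a much smaller error.
The purpose of this note is to give a simpler proof of their theorem, in the
following form. Write
\[
\lambda(x)=(\log x\log\log x)^{1/3}.
\]

\begin{theorem}\label{thm:main}
Let $r=1$ or $2$. With probability one, the estimate
\begin{equation}\label{eq:main}
\big|\{1\le n\le x: f_1(n),\dots,f_k(n)\in\model_r\}\big|
=M(x)+O\big(x\,\er^{-\delta\lambda(x)}\big)
\end{equation}
holds for all $k\ge1$ and all admissible tuples $(f_1,\dots,f_k)$. Here
$\delta>0$ depends only on the tuple, and the implied constant depends on the
tuple and on the realization of $\model_r$.
\end{theorem}

\noindent\textbf{Remark.}
The error in \eqref{eq:main} is $o(x\,\er^{-(\log x)^{1/3}})$, so
Theorem~\ref{thm:main} contains the main theorem of \cite{BF}. The small gain is
incidental, as the error term was not optimized there.

\subsection{The Banks--Ford random sets}\label{sec:models}
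With $\gamma$ denoting Euler's constant, let
\[
t(x)=\er^{\lambda(x)^2},\qquad z(x)=x^{1/\er^{\gamma}},\qquad
\Theta_y=\prod_{p\le y}\Big(1-\frac1p\Big).
\]
Say that an integer $m\ge10$ is \emph{rough} if no prime $p\le t(m)$ divides it,
and set
\[
\Lambda^*(m)=
\begin{cases}
1/\Theta_{t(m)}&\text{if $m$ is rough},\\
0&\text{otherwise},
\end{cases}
\qquad\qquad w(m)=\frac{\Lambda^*(m)}{\log m}.
\]

The set $\model_1$ contains each $m\ge10$ with probability $w(m)$, the choices
being independent. (By Mertens' theorem $w(m)\to0$. The finitely many values
above $1$ may be read as $1$, since finitely many elements have no effect on
\eqref{eq:main}.)

To form $\model_2$, pick independent uniform residues $a_p\in\Z/p\Z$, one for
each prime. Then $\model_2$ consists of the rough $m$ such that
$m\not\equiv a_p\pmod p$ whenever $t(m)<p\le z(m)$.

\subsection{The method}
The proof in \cite{BF} applies the fundamental lemma of the sieve on short
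blocks, bounding the moving sieve between two fixed ones. It then computes first
and second moments for each model separately, and ends with a Borel--Cantelli
argument along a sparse sequence. We replace these stages by three observations.

First, the weight $\Lambda^*$ itself obeys the Bateman--Horn formula for an
elementary reason (Lemma~\ref{lem:mean}). The sets of sieving primes change only
$x^{o(1)}$ times up to $x$. Between changes we have a fixed sieve, which Brun's
pure sieve handles accurately enough, and the resulting mean value is
a truncation of $\fS$. Second, all that is needed from either model is
$\PR(A\subseteq\model_r)\approx\prod_{m\in A}w(m)$ for sets $A$ of bounded size
(Lemma~\ref{lem:corr}). This involves no polynomials and no ordering of
thresholds. Third, the error in \eqref{eq:main} has bounded increments, so a
pointwise inequality turns a mean square bound into an almost sure one
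(Lemma~\ref{lem:law}).

Several ingredients are inherited. The use of second moments comes from
\cite{BFT,BF}. From \cite[\S4]{BF} we also take the ideas of discarding pairs
$n,n'$ that share a polynomial value, and of isolating the few primes that
divide a difference of two values. The use of prime ideals to control $\fS$ goes
back to \cite{BH}. With a fixed sieving level, $\Lambda^*$ is a familiar
substitute for the von Mangoldt function; see \cite[\S5]{TT}.

\section{Preliminaries}

\subsection{Analytic tools}
We quote two classical estimates, both valid for $y\ge2$. The first is Mertens'
formula, with the error supplied by the prime number theorem and partial
summation (see \cite[Theorems 2.7 and 6.9]{MV}): for an absolute $c_0>0$,
\begin{equation}\label{eq:mertens}
\Theta_y=\frac{\er^{-\gamma}}{\log y}
\Big(1+O\big(\er^{-c_0\sqrt{\log y}}\big)\Big).
\end{equation}
The second concerns the number $\rho_f(p)$ of roots modulo $p$ of a polynomial
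$f\in\Z[X]$ that is irreducible over $\Q$: for some $c_f>0$,
\begin{equation}\label{eq:landau}
\sum_{p>y}\frac{1-\rho_f(p)}{p}\ll_f\er^{-c_f\sqrt{\log y}}.
\end{equation}
This is a form of Landau's prime ideal theorem \cite[Satz 191]{Landau}, which
says that a given number field has
$\operatorname{li}(y)+O(y\,\er^{-b\sqrt{\log y}})$ prime ideals of norm at most
$y$, for some $b>0$. Indeed, in the field generated by a root of $f$ there are
exactly $\rho_f(p)$ prime ideals of norm $p$ for all large $p$, and only
$O(\sqrt y)$ prime ideals of composite norm at most $y$. Subtracting from the
corresponding count for $\Q$ and summing by parts gives \eqref{eq:landau}.

Our first lemma is Brun's pure sieve (compare \cite[Chapter 2]{HR}), with the
remainders bounded trivially.

\begin{lemma}\label{lem:brun}
Let $T\ge2$. For each prime $p\le T$ let $\Omega_p\subseteq\Z/p\Z$, and put
\[
V=\prod_{p\le T}\Big(1-\frac{|\Omega_p|}{p}\Big),\qquad
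\sigma=\sum_{p\le T}\frac{|\Omega_p|}{p}.
\]
Let $I$ be a finite set of consecutive integers and $h\ge1$ an integer. The
number of $n\in I$ with $n\bmod p\notin\Omega_p$ for all $p\le T$ differs from
$V|I|$ by at most $|I|\sigma^h/h!+T^{2h}$.
\end{lemma}

\begin{proof}
Let $\omega(n)$ count the $p\le T$ with $n\bmod p\in\Omega_p$. The periodic
function
\[
B_i(n)=\sum_{s=0}^{i}(-1)^s\binom{\omega(n)}{s}
\]
equals $1$ if $\omega(n)=0$, and $(-1)^i\binom{\omega(n)-1}{i}$ otherwise. So one
of $B_{h-1},B_h$ is a majorant of the indicator of $\omega(n)=0$, and the other
is a minorant. By the Chinese remainder theorem, this indicator has mean $V$ over
a period, while $|B_h-B_{h-1}|=\binom{\omega}{h}$ has mean at most $\sigma^h/h!$.
Hence the means of $B_{h-1}$ and $B_h$ are within $\sigma^h/h!$ of $V$.

For $i\le h$, the function $B_i$ is a signed sum of the indicators of the
conditions ``$n\bmod p\in\Omega_p$ for all $p\mid d$'', over certain squarefree
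$d\le T^h$. Such an indicator has period $d$, so its sum over $I$ is within $d$
of $|I|$ times its mean. These errors total at most $T^{2h}$.
\end{proof}

The second lemma is a version, with a rate, of a criterion of Davenport,
Erd\H{o}s and LeVeque \cite{DEL}; see also Lyons \cite{Lyons}.

\begin{lemma}\label{lem:law}
Let $S(N)=Y_1+\dots+Y_N$, where the $Y_n$ are real random variables with
$|Y_n|\le1$. If $g$ is positive and nondecreasing and
$\sum_{N}\E\big[S(N)^2\big]/g(N)^3<\infty$, then almost surely $S(N)=O(g(N))$.
\end{lemma}

\begin{proof}
The sum $Z=\sum_{n}S(n)^2/g(n)^3$ has finite expectation, so it is almost surely
finite. Put $s=|S(N)|\le N$. Since $|S(N-i)|\ge s-i$ for $0\le i<s$,
\[
\frac{s^3}{3}\le\sum_{0\le i<s}(s-i)^2\le\sum_{n\le N}S(n)^2\le Z\,g(N)^3.
\qedhere
\]
\end{proof}

\subsection{Setup and notation}
There are only countably many admissible tuples, so we may work with a fixed one.
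Let $K=\deg(f_1\cdots f_k)$. Admissibility forces each $f_j$ to be primitive.
Hence $\nu_p\le K$ for all $p$, and no two of the $f_j$ are proportional. Their
pairwise resultants are therefore nonzero, and no two of them share a root modulo
a large prime. Put
\[
\ell(u)=\frac{1}{\log f_1(u)\cdots\log f_k(u)}.
\]
Choose an integer $n_0\ge1$ such that for $u\ge n_0$ the values $f_j(u)$ are
distinct, at least $10$ and strictly increasing in $u$, and $\fS\,\ell(u)\le1$.

From now on $x$ is large, and constants may depend on the tuple. We write
\[
\lambda=\lambda(x),\qquad \cE=\er^{-c\lambda},\qquad
\tau=t(x^{1/3}),\qquad T=t(x^{K+1}),
\]
where the constant $c>0$ is small enough for the finitely many estimates below.
If $\sqrt x<n\le x$, then each $f_j(n)$ lies in $[x^{1/3},x^{K+1}]$, and so
$\tau\le t(f_j(n))\le T$. Note that
\begin{equation}\label{eq:sizes}
\log\tau\asymp\log T\asymp\lambda^2,\qquad\text{and in particular}\quad T=x^{o(1)}.
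\end{equation}

The main term comes from the following deterministic estimate.

\begin{lemma}\label{lem:mean}
With $W_n=\prod_{j=1}^k w(f_j(n))$, we have
\[
\sum_{\sqrt x<n\le x}\big(W_n-\fS\,\ell(n)\big)\ll x\,\cE.
\]
\end{lemma}

\begin{proof}
Write $W_n=L_n\ell(n)$, where $L_n=\prod_j\Lambda^*(f_j(n))$. As $\ell$ is
decreasing and $0<\ell\le1$, partial summation reduces the lemma to the bound
\begin{equation}\label{eq:L}
\sum_{\sqrt x<n\le y}(L_n-\fS)\ll x\,\cE\qquad(\sqrt x<y\le x).
\end{equation}

Cut the range of $n$ whenever one of the $k$ increasing functions $t(f_j(n))$
reaches a new prime. This gives at most $kT$ intervals, on each of which all the
sets
\[
J_p=\{j: p\le t(f_j(n))\}
\]
are independent of $n$. Fix one such interval $I$, and let $\Omega_p$ be the set
of roots of $\prod_{j\in J_p}f_j$ modulo $p$. On $I$, the function $L_n$ is the
indicator of the set counted in Lemma~\ref{lem:brun}, multiplied by the constant
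$\prod_p(1-1/p)^{-|J_p|}\le\Theta_T^{-k}\le(\log x)^k$.

Apply that lemma with $h=\lfloor\log x/(4\log T)\rfloor$, so that
$T^{2h}\le\sqrt x$. We have $h\asymp\lambda/\log\log x$ by \eqref{eq:sizes}, and
$\sigma\le\sum_{p\le T}K/p\ll\log\log x$. Thus $\er\sigma/h\le(\log x)^{-1/4}$,
and
\[
(\log x)^k\,\frac{\sigma^h}{h!}\le(\log x)^k\Big(\frac{\er\sigma}{h}\Big)^h
\le(\log x)^{k-h/4}\ll\cE.
\]
It follows that
\begin{equation}\label{eq:interval}
\sum_{n\in I}L_n=\big(\fS_I+O(\cE)\big)|I|+O\big(\sqrt x\,(\log x)^k\big),
\end{equation}
where
\[
\fS_I=\prod_p\Big(1-\frac{|\Omega_p|}{p}\Big)\Big(1-\frac1p\Big)^{-|J_p|}.
\]

The products $\fS_I$ and $\fS$ have the same factors for $p\le\tau$. For
$p>\tau$, no two of the $f_j$ share a root, so the logarithm of the factor of
$\fS_I$ at $p$ is $\sum_{j\in J_p}(1-\rho_{f_j}(p))/p+O(p^{-2})$. The same holds
for $\fS$, with the sum taken over all $j$. Taking any $n\in I$, we deduce from
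\eqref{eq:landau} and \eqref{eq:sizes} that
\[
\log\frac{\fS}{\fS_I}
=\sum_{j=1}^k\ \sum_{p>t(f_j(n))}\frac{1-\rho_{f_j}(p)}{p}+O\Big(\frac1\tau\Big)
\ll\cE.
\]
So $\fS_I$ may be replaced by $\fS$ in \eqref{eq:interval}. Adding over the
$x^{o(1)}$ intervals gives \eqref{eq:L}.
\end{proof}

\section{The random sets $\model_1$ and $\model_2$}

The definitions of the random sets are used only in the next lemma.

\begin{lemma}[Approximate independence]\label{lem:corr}
Let $r=1$ or $2$. Uniformly for sets $A$ of at most $2k$ integers in
$[x^{1/3},x^{K+1}]$,
\begin{equation}\label{eq:corr}
\PR(A\subseteq\model_r)=\prod_{m\in A}w(m)+O(\cE).
\end{equation}
\end{lemma}

\begin{proof}
As $x$ is large, $w(m)\le1$ and $t(m)<z(m)$ for all $m\in A$. If $r=1$, or if
some element of $A$ is not rough, then \eqref{eq:corr} holds with no error.
Otherwise, let $A_p=\{m\in A: t(m)<p\le z(m)\}$. Then $A\subseteq\model_2$
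exactly when each $a_p$ avoids the residues of $A_p$, so
\[
\PR(A\subseteq\model_2)=\prod_p\Big(1-\frac{|A_p\bmod p|}{p}\Big).
\]
On the other hand, \eqref{eq:mertens} and $\log z(m)=\er^{-\gamma}\log m$ give
\[
\prod_p\Big(1-\frac1p\Big)^{|A_p|}
=\prod_{m\in A}\frac{\Theta_{z(m)}}{\Theta_{t(m)}}
=\prod_{m\in A}w(m)+O(\cE).
\]
Compare the two products over $p$ factor by factor. For $p\le\tau$ both factors
are $1$. For $p>\tau$ they differ by $O(p^{-2})$, unless $p$ divides the
difference of two distinct elements of $A$. There are $O(\log x)$ such primes,
and at each of them the factors differ by $O(1/\tau)$. Since
$|\prod\alpha_p-\prod\beta_p|\le\sum|\alpha_p-\beta_p|$ for numbers in $[0,1]$,
the products differ by $O((\log x)/\tau)$, which is $O(\cE)$ by \eqref{eq:sizes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_n=\{f_1(n),\dots,f_k(n)\}$, let $X_n$ be the indicator of the event
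$F_n\subseteq\model_r$, and put
\[
S(x)=\sum_{n_0\le n\le x}\big(X_n-\fS\,\ell(n)\big).
\]
The summands lie in $[-1,1]$. Since $\ell$ is decreasing, the left side of
\eqref{eq:main} equals $M(x)+S(x)+O(1)$. By Lemma~\ref{lem:mean}, and the trivial
bound for $n\le\sqrt x$,
\[
S(x)=\sum_{\sqrt x<n\le x}(X_n-W_n)+O(x\,\cE).
\]

Let $n,n'\in(\sqrt x,x]$, so that $W_n,W_{n'}\in[0,1]$. If $F_n$ and $F_{n'}$ are
disjoint, then Lemma~\ref{lem:corr}, applied to $F_n$, $F_{n'}$ and
$F_n\cup F_{n'}$, gives
\[
\E\big[(X_n-W_n)(X_{n'}-W_{n'})\big]\ll\cE.
\]
Each $f_j$ is injective on $[n_0,\infty)$, so $F_n$ meets $F_{n'}$ for at most
$k^2x$ pairs $(n,n')$, and for these the expectation is at most $1$. Therefore
\[
\E\big[S(x)^2\big]\ll x^2\cE+x\ll x^2\er^{-c\lambda(x)}.
\]

Now take a positive nondecreasing $g$ with $g(N)=N\er^{-c\lambda(N)/4}$ for all
large $N$. For such $N$,
\[
\frac{\E\big[S(N)^2\big]}{g(N)^3}\ll\frac{\er^{-c\lambda(N)/4}}{N}
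\ll\frac{1}{N(\log N)^2}.
\]
By Lemma~\ref{lem:law}, almost surely $S(N)=O(g(N))$. As
$S(x)=S(\lfloor x\rfloor)$, this is \eqref{eq:main} with $\delta=c/4$.
\end{proof}

\section{Remarks on other random sets}

The proof shows that Theorem~\ref{thm:main} holds for any random set of positive
integers that satisfies \eqref{eq:corr} for all fixed $k$ and $K$, with some
$c=c(k,K)>0$. For example, the proof of Lemma~\ref{lem:corr} is unchanged if the
threshold $z$ in the definition of $\model_2$ is replaced by any function with
$\Theta_{z(m)}\log m=1+O(\er^{-\lambda(m)})$.

\begin{thebibliography}{99}

\bibitem{BF}
\textsc{W. Banks and K. Ford},
\emph{Sets of integers satisfying Bateman--Horn statistics},
preprint (2026), arXiv:2605.01155.

\bibitem{BFT}
\textsc{W. Banks, K. Ford and T. Tao},
\emph{Large prime gaps and probabilistic models},
Invent. Math. \textbf{233} (2023), 1471--1518.

\bibitem{BH}
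\textsc{P. T. Bateman and R. A. Horn},
\emph{A heuristic asymptotic formula concerning the distribution of prime numbers},
Math. Comp. \textbf{16} (1962), 363--367.

\bibitem{Cramer}
\textsc{H. Cram\'er},
\emph{On the order of magnitude of the difference between consecutive prime numbers},
Acta Arith. \textbf{2} (1936), 23--46.

\bibitem{DEL}
\textsc{H. Davenport, P. Erd\H{o}s and W. J. LeVeque},
\emph{On Weyl's criterion for uniform distribution},
Michigan Math. J. \textbf{10} (1963), 311--314.

\bibitem{Granville}
\textsc{A. Granville},
\emph{Harald Cram\'er and the distribution of prime numbers},
Scand. Actuar. J. (1995), no.~1, 12--28.

\bibitem{HR}
\textsc{H. Halberstam and H.-E. Richert},
\emph{Sieve Methods}, Academic Press, London, 1974.

\bibitem{Landau}
\textsc{E. Landau},
\emph{Einf\"uhrung in die elementare und analytische Theorie der algebraischen
Zahlen und der Ideale}, Teubner, Leipzig, 1918.

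\bibitem{Lyons}
\textsc{R. Lyons},
\emph{Strong laws of large numbers for weakly correlated random variables},
Michigan Math. J. \textbf{35} (1988), 353--359.

\bibitem{MV}
\textsc{H. L. Montgomery and R. C. Vaughan},
\emph{Multiplicative Number Theory I. Classical Theory},
Cambridge University Press, Cambridge, 2007.

\bibitem{Tafula}
\textsc{C. T\'afula},
\emph{A note on the Cram\'er--Granville model},
Arch. Math. \textbf{126} (2026), 275--283; arXiv:2512.16557.

\bibitem{TT}
\textsc{T. Tao and J. Ter\"av\"ainen},
\emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt
functions}, arXiv:2107.02158.

\end{thebibliography}

\end{document}
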